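\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{How Fast Does a Kicked Quantum Oscillator Forget Its Initial State?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The reversibility of a chaotic quantum motion is governed by the number of harmonics of its Wigner function, which has been argued to grow at most linearly in time. We show that for strictly periodic kicks the sharp general bound is quadratic. The linear bound is restored by a vanishing random jitter, of size $s^{-\gamma}$ with any $\gamma<1$, in the $s$th interval between the kicks. For $\gamma<1/2$ we prove the exact linear asymptotics and the Lorentzian shape of the fidelity for almost every individual history, at every kick strength and every Planck's constant. The exponent $1/2$ cannot be increased.
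\end{abstract}

\maketitle

A classically chaotic motion cannot be run backwards in practice, because a small error made at the turning point is amplified exponentially. The quantized motion tolerates much larger errors~\cite{arrow}. Sokolov and Zhirov~\cite{SZ}, and the same authors with Benenti and Casati~\cite{SZBC}, traced this tolerance to the number ${\cal M}(t)$ of angular harmonics of the Wigner function. For the kicked quartic oscillator they concluded that ${\cal M}(t)$ grows at most linearly beyond the Ehrenfest time, and that the Peres fidelity~\cite{peres} after a rotation of the phase plane by an angle $\xi$ is the Lorentzian $1/(1+\xi^2{\cal M}^2/2)$. These conclusions use two inputs from simulations: the excitation grows no faster than diffusively, and its coarse-grained distribution is exponential.

The number of harmonics has since been applied to many-body systems and related to out-of-time-order correlators~\cite{later}. The work closest to ours is that of Sokolov, Zhirov and Kharkov~\cite{SZK}, who added a stationary frequency noise to the oscillator. They reduced the averaged density matrix to a Markov chain in the limit of infinitely strong noise, and found numerically that the excitation and the number of harmonics are self-averaging. Noise has long been known to restore energy growth in the kicked rotor~\cite{noise}, and growth laws in the mean have been proved for other systems with stationary random forcing~\cite{EKS,Schenker}. Reversibility, however, concerns one history of the force, traversed forwards and backwards. It cannot be read off the averaged density matrix. We know of no proof of the linear law or of the Lorentzian for this oscillator, with or without noise.

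In this paper we remove both numerical inputs. The linear law turns out to be false for strictly periodic kicks at a quantum resonance, so some additional hypothesis is unavoidable. We show that an irregularity in the timing of the kicks is sufficient even if it dies out with time, and we find the critical exponent of its decay for the Lorentzian law.

Consider the Hamiltonian
\begin{equation}\label{Ham}
\hat H=\hbar\hat h-\sqrt{\hbar}\,g_0\sum_{s\ge1}\delta(t-t_s)(\hat a+\hat a^\dagger),\qquad \hat h|n\rangle=e_n|n\rangle,
\end{equation}
where $g_0>0$ and $|n\rangle$ are the eigenstates of $\hat n=\hat a^\dagger\hat a$. We assume that the spacings $\Delta_n=e_{n+1}-e_n$ obey $\Delta_0\ge b$ and $\Delta_{n+1}-\Delta_n\ge b$ for some $b>0$. Hence
\begin{equation}\label{gaps}
|e_n-e_m|\ge \tfrac b2(n+1)\quad(n\ne m),\qquad |\Delta_n-\Delta_m|\ge b|n-m| .
\end{equation}
The quartic oscillator of Ref.~\cite{SZ} has $e_n=\omega_0n+\hbar n^2$ and satisfies the assumption for all $\omega_0\ge0$ and $\hbar>0$. From now on $t$ counts the kicks, and
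\begin{equation}\label{U}
\hat U_t=\hat Ke^{-i\tau_t\hat h}\cdots\hat Ke^{-i\tau_1\hat h},\qquad \hat K=\hat D(i\lambda),\qquad \lambda=g_0/\sqrt\hbar .
\end{equation}
Here $\tau_s=t_s-t_{s-1}$, and $\hat D(\eta)=\exp(\eta\hat a^\dagger-\eta^*\hat a)$, so that $\hat K^\dagger\hat a\hat K=\hat a+i\lambda$. We write $\hat\rho_t=\hat U_t\hat\rho_0\hat U_t^\dagger$, $\langle\,\cdot\,\rangle_t=\Tr(\hat\rho_t\,\cdot\,)$ and $w_n(t)=(\hat\rho_t)_{nn}$. The initial state, pure or mixed, is called \emph{regular} if all the moments $\langle\hat n^j\rangle_0$ are finite. Fock, coherent and thermal states are regular.

The $m$th harmonic of the Wigner function is carried by the $m$th diagonal of the density matrix. Its weight and the number of harmonics are~\cite{SZ,SZBC}
\begin{equation}\label{W}
{\cal W}_m(t)=(2-\delta_{m0})\frac{\sum_n|(\hat\rho_t)_{n+m,n}|^2}{\Tr\hat\rho_0^2},\qquad {\cal M}^2(t)=\sum_{m\ge0}m^2{\cal W}_m(t).
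\end{equation}
If the state is rotated by $e^{-i\xi\hat n}$ at the time $t$ and then evolved back by $\hat U_t^\dagger$, the initial state is recovered with the fidelity
\begin{equation}\label{F}
F(\xi;t)=\frac{\Tr[\hat\rho_te^{-i\xi\hat n}\hat\rho_te^{i\xi\hat n}]}{\Tr\hat\rho_0^2}=\sum_{m\ge0}{\cal W}_m(t)\cos m\xi\ \ge\ 1-\tfrac12\xi^2{\cal M}^2(t).
\end{equation}
For a pure state ${\cal M}^2$ is twice the variance of $\hat n$. In general, $|n-n'|^j\le n^j+n'^j$ and $\hat\rho_t^2\le\hat\rho_t$ give
\begin{equation}\label{Mn}
\sum_m m^j{\cal W}_m(t)\le 2\langle\hat n^j\rangle_t/\Tr\hat\rho_0^2 .
\end{equation}

We take the intervals between the kicks to be
\begin{equation}\label{jit}
\tau_s=1+\sigma_s\zeta_s,\qquad \sigma_s=\sigma s^{-\gamma},\qquad\gamma\ge0 .
\end{equation}
The $\zeta_s$ are independent, with zero mean and a common density of the Schwartz class. A Gaussian will do, and so will a smooth bump, which keeps every $\tau_s$ positive for small $\sigma$. The periodic model is $\sigma=0$. The average over histories is denoted by $\E$, and ``almost surely'' refers to histories. Our results are the following.

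\emph{(A) For arbitrary intervals and any regular state, ${\cal M}(t)=O(t^2)$. The exponent is sharp. For the strictly periodic quartic oscillator with $\omega_0=0$, $\hbar=\pi/2$ and any $g_0>0$, started in the ground state,}
\begin{equation}\label{quad}
{\cal M}(t)=\sqrt2\,\nu\lambda^2t^2+O(t),
\end{equation}
\emph{where $\nu>0$ is the standard deviation of $\sin^2(\lambda q)/[1+\sin^2(\lambda q)]$ for a standard normal variable $q$.}

\emph{(B) If $\sigma>0$ and $\gamma<1$, then $\E\,{\cal M}^j(t)\le C_jt^j$ for every regular state, every $j\ge1$ and all $t\ge1$.}

\emph{(C) Let $\sigma>0$, $\gamma<1/2$ and $0<\delta<\min(\frac18,\frac14-\frac\gamma2)$. For every regular state, almost surely,}
\begin{equation}\label{mom}
\langle\hat n^j\rangle_t=j!\,(\lambda^2t)^j\,[1+O(t^{-\delta})]\quad(j=1,2,\dots),\qquad
\lim_{t\to\infty}\frac{{\cal M}(t)}{t}=\sqrt2\,\frac{g_0^2}{\hbar}.
\end{equation}
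\emph{Moreover, almost surely, for all initial density matrices and uniformly on bounded sets of $x$,}
\begin{equation}\label{Lor}
\lim_{t\to\infty}F\Big(\frac{\hbar x}{g_0^2t};t\Big)=\frac1{1+x^2}.
\end{equation}

\emph{(D) If $\gamma>1/2$, then for the quartic oscillator with $\hbar=2\pi$, $\omega_0=\pi$ and any $g_0,\sigma>0$, there is an initial Fock state for which (\ref{Lor}) fails with positive probability.}

No arithmetic condition on $\hbar$ and no lower bound on $g_0$ enter (B) and (C). For $1/2<\gamma<1$ the series $\sum\sigma_s\zeta_s$ converges almost surely. Statement (B) thus covers kick times which converge to an exactly periodic lattice.

Below, $\|\cdot\|$ is the Hilbert--Schmidt norm. The positive constants $c,C$ may depend on the parameters of the model, the initial state and fixed exponents, but not on time or on the auxiliary variables $L$ and $x$.

We begin with (A). The numbers $A_j(t)=\|\hat a^j\hat\rho_t^{1/2}\|$ are conserved between the kicks, and a kick replaces $\hat a$ by $\hat a+i\lambda$. The triangle inequality and induction in $t$ give
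\[
A_j(t)\le\sum_{k\le j}\binom jk(\lambda t)^{j-k}A_k(0).
\]
All the moments therefore stay finite, and $\langle\hat n^2\rangle_t=O(t^4)$. By (\ref{Mn}), ${\cal M}(t)=O(t^2)$.

To saturate this bound we use a quantum resonance, a mechanism familiar from the rotor~\cite{IS}. At $\omega_0=0$, $\hbar=\pi/2$ the free evolution is $e^{-i\pi\hat n^2/2}=e^{-i\pi/4}(1+i\hat\Pi)/\sqrt2$, where $\hat\Pi$ is the parity~\cite{YS}. In the representation $q=\hat a+\hat a^\dagger$ we have $\hat n=q^2/4-\partial_q^2-1/2$, and the ground state has the standard normal density. Up to a constant phase, one period multiplies the column $\Psi(q)=(\psi(q),\psi(-q))^T$ by the unitary matrix
\[
\frac1{\sqrt2}\begin{pmatrix}e^{i\lambda q}&ie^{i\lambda q}\\ ie^{-i\lambda q}&e^{-i\lambda q}\end{pmatrix},
\]
with eigenvalues $e^{\pm i\Omega(q)}$, where $\cos\Omega=\cos(\lambda q)/\sqrt2$. This is a Hadamard-type quantum walk, and we treat it as in Ref.~\cite{GJS}.

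The eigenvalues never meet, so $\Omega$ and the spectral projections $\Pi_\pm(q)$ are smooth and periodic. Differentiating $\Psi_t=\sum_\pm e^{\pm it\Omega}\Pi_\pm\Psi_0$, we get $\hat n^j\Psi_t=(t\Omega')^{2j}\Psi_t+O(t^{2j-1})$ in $L^2$. Since $|\Psi_t(q)|=|\Psi_0(q)|$, the moments of $\hat n/t^2$ equal, up to $O(1/t)$, those of
\[
\Omega'(q)^2=\lambda^2\frac{\sin^2(\lambda q)}{1+\sin^2(\lambda q)}
\]
with $q$ standard normal. This proves (\ref{quad}). It also shows that $F(x/t^2;t)$ tends to the squared modulus of the characteristic function of $\Omega'^2$. Reversibility is thus already lost at $\xi\sim t^{-2}$, however large $g_0$ is.

We turn to the effect of the jitter. The function $\kappa(y)=\E\,e^{-iy\zeta_s}$ satisfies, for every $A>0$,
\begin{equation}\label{kappa}
|\kappa(y)|\le C_A(1+|y|)^{-A},\qquad 1-|\kappa(y)|^2\ge c\min(1,y^2).
\end{equation}
Let $\tilde\rho_s=e^{-i\tau_s\hat h}\hat\rho_{s-1}e^{i\tau_s\hat h}$ be the state just before the $s$th kick. Its populations are $w_n(s-1)$. If $\E_{s-1}$ denotes the average with $\zeta_1,\dots,\zeta_{s-1}$ held fixed, then
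\begin{equation}\label{deph}
\E_{s-1}(\tilde\rho_s)_{nm}=e^{-i(e_n-e_m)}\,\kappa\big(\sigma_s(e_n-e_m)\big)\,(\hat\rho_{s-1})_{nm}.
\end{equation}
Take an operator $\hat B=\sum_nB_n|n\rangle\langle n+k|$ with a fixed $k\ge1$ and $|B_n|\le C(n+1)^r$, or the adjoint of such an operator. Equations (\ref{gaps}), (\ref{kappa}), (\ref{deph}) and the inequality $2|\rho_{n+k,n}|\le w_n+w_{n+k}$ give
\begin{equation}\label{R}
|\E_{s-1}\Tr\tilde\rho_s\hat B|\le CR_r(s),\qquad
R_r(s)=\sum_n\frac{(n+1)^r\,w_n(s-1)}{[1+\sigma_s(n+1)]^{r+1}}\le\sigma_s^{-r}.
\end{equation}

The factorial moments $\mu_j(s)=\langle\hat a^{\dagger j}\hat a^j\rangle_s$ obey an exact recursion. Expanding $(\hat a^\dagger-i\lambda)^j(\hat a+i\lambda)^j$, we find
\begin{equation}\label{rec}
\mu_j(s)=\mu_j(s-1)+\sum_{k<j}\binom jk^2\lambda^{2(j-k)}\mu_k(s-1)+X_j(s).
\end{equation}
The real quantity $X_j(s)$ is a fixed linear combination of the traces $\Tr\tilde\rho_s\hat a^{\dagger k}\hat a^l$ with $k\ne l$ and $k,l\le j$. Hence $|\E_{s-1}X_j(s)|\le CR_{j-1/2}(s)$.

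Put $f_s=1+\E\mu_j(s)$. By (\ref{R}), (\ref{rec}) and H\"older's inequality,
\[
f_s\le f_{s-1}+Cf_{s-1}^{1-1/j}+Cs^{\gamma(j-1/2)}.
\]
If $\gamma<1$, then $\gamma(j-\frac12)\le j-1$ for all large $j$. Induction then gives $f_s\le A(s+1)^j$, provided $A\ge f_0$ and $jA\ge CA^{1-1/j}+C$. The lower moments follow from H\"older's inequality, so that
\begin{equation}\label{apriori}
\E\langle(\hat n+1)^r\rangle_t\le C_r(t+1)^r\qquad\text{for all }r>0.
\end{equation}
Together with (\ref{Mn}), this proves (B).

Statement (C) needs more. A weak jitter dephases only the levels $n\gtrsim1/\sigma_s$ in one step, and the state might linger below them. In addition, the fluctuating part of $X_j$ is, by size alone, comparable in its effect to the regular terms of (\ref{rec}). We deal with these two difficulties in turn, assuming $\gamma<1/2$.

Our first aim is to show that the \emph{purity} $P_s=\Tr\bar\rho_s^2$ of the averaged state $\bar\rho_s=\E\hat\rho_s$ decays as fast as in ordinary diffusion:
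\begin{equation}\label{P}
P_s\le C/(s+1).
\end{equation}
We follow the strategy of Nash~\cite{Nash}, whose inequality has a known analog for the quantum heat semigroup~\cite{DPR}. Here the dissipation vanishes with time and does not act on the populations, so a weighted two-step version is required.

Fix $s\ge1$ and $L\ge\max(1,\sigma_{s+1}^{-2})$, and introduce the diagonal operator $\hat u$ with entries
\[
u_n=\frac{n+1}{n+1+L}.
\]
The kick conserves purity, so (\ref{deph}) implies
\begin{equation}\label{loss}
P_{s-1}-P_s=\sum_{n\ne m}\big[1-|\kappa(\sigma_s(e_n-e_m))|^2\big]\,|(\bar\rho_{s-1})_{nm}|^2 .
\end{equation}
By (\ref{gaps}) and (\ref{kappa}), the square bracket is at least $cu_n$ at both steps $s$ and $s+1$. Split $\E\tilde\rho_s=\hat d+\hat o$ and $\bar\rho_s=\hat d'+\hat o'$ into diagonal and off-diagonal parts. Since $|o_{nm}|\le|(\bar\rho_{s-1})_{nm}|$, we obtain
\begin{equation}\label{off}
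\|\hat u^{1/2}\hat o\|^2+\|\hat u^{1/2}\hat o'\|^2\le C{\cal E},\qquad {\cal E}=P_{s-1}-P_{s+1}.
\end{equation}

The kick transfers this estimate to the populations, because $\hat K\hat d-\hat d'\hat K=\hat o'\hat K-\hat K\hat o$. Both $\hat K^\dagger(\hat n+1)\hat K$ and $\hat K(\hat n+1)\hat K^\dagger$ are bounded by $C(\hat n+1)$, and the function $y/(y+L)$ is operator monotone. Hence $\hat K^\dagger\hat u\hat K\le C\hat u$ and $\hat K\hat u\hat K^\dagger\le C\hat u$. Multiplying the identity by $\hat u^{1/2}$, once from the left and once from the right, and taking norms, we arrive at
\begin{equation}\label{Dir}
{\cal D}\equiv\sum_{n,m}(u_n+u_m)\,Q_{nm}\,(d_m-d'_n)^2\le C{\cal E},\qquad Q_{nm}=|K_{nm}|^2 .
\end{equation}

The matrix $Q$ is symmetric and stochastic. From $\hat K^\dagger\hat n\hat K=\hat n+\lambda^2+i\lambda(\hat a^\dagger-\hat a)$ we read off
\[
\sum_nQ_{nm}(n-m)=\lambda^2,\qquad \sum_nQ_{nm}(n-m)^2=\lambda^4+\lambda^2(2m+1).
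\]
Direct calculation gives
\[
L(u_n-u_m)=(1-u_m)^2\Big[n-m-\frac{(n-m)^2}{n+1+L}\Big],\qquad |u_n-u_m|\le\frac{|n-m|}{m+1+L},
\]
and therefore
\begin{equation}\label{ab}
L\sum_nQ_{nm}(u_n-u_m)\ge\lambda^2-Cu_m,\qquad \sum_nQ_{nm}(u_n-u_m)^2\le \frac{Cu_m}{L}.
\end{equation}
Set $S=\|\hat d\|^2+\|\hat d'\|^2$ and $S_u=\|\hat u\hat d\|^2+\|\hat u\hat d'\|^2$. Multiply the first inequality in (\ref{ab}) by $d_m^2+d_m'^2$ and sum over $m$. The symmetry of $Q$, the Cauchy--Schwarz inequality and the second inequality in (\ref{ab}) yield
\[
\lambda^2S-C\sqrt{SS_u}\le L\sum_{n,m}Q_{nm}(d_m^2-d_n'^2)(u_n-u_m)\le C\sqrt{L{\cal D}S}.
\]
Thus
\begin{equation}\label{Hardy}
S\le C(S_u+L{\cal D}).
\end{equation}

To bound $S_u$, consider the functions $\chi(\eta)=\Tr[\hat u\hat d\hat D(\eta)]$ and $\chi'(\eta)=\Tr[\hat u\hat d'\hat D(\eta)]$. They are real, isotropic and bounded by one. Conjugation by $\hat K$ multiplies $\chi$ by $e^{-2i\lambda\,{\rm Re}\,\eta}$. Parseval's identity and integration over the angle give
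\begin{align*}
\|\hat K\hat u\hat d-\hat u\hat d'\hat K\|^2&=\int\frac{d^2\eta}\pi\big[\chi^2+\chi'^2-2J_0(2\lambda|\eta|)\chi\chi'\big]\\
&\ge c\int\frac{d^2\eta}\pi\min(1,|\eta|^2)(\chi^2+\chi'^2)\ \ge\ cS_u^2 .
\end{align*}
In the last step we used that $\int(\chi^2+\chi'^2)\,d^2\eta/\pi=S_u\le2$, of which the disk $|\eta|^2\le S_u/4$ holds at most one half. On the other hand, by (\ref{ab}) the same squared norm equals
\[
\sum_{n,m}Q_{nm}(u_md_m-u_nd'_n)^2\le2{\cal D}+CS/L .
\]
Hence $S_u\le C(\sqrt{\cal D}+\sqrt{S/L})$. Inserting this in (\ref{Hardy}) and using the inequality of arithmetic and geometric means, we get $S\le C(L{\cal D}+1/L)$. Finally, $P_s\le S+(L+1)\|\hat u^{1/2}\hat o'\|^2$, so that (\ref{off}) and (\ref{Dir}) give
\begin{equation}\label{Nash}
P_{s+1}\le P_s\le C_1\big[L(P_{s-1}-P_{s+1})+1/L\big].
\end{equation}

Because $2\gamma<1$, the choice $L=s/(4C_1)$ is admissible for all large $s$. It turns (\ref{Nash}) into
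\[
(s+4)P_{s+1}\le sP_{s-1}+16C_1^2/s .
\]
For $A\ge24C_1^2$, the bound $P_{s-1}\le A/s$ then implies $P_{s+1}\le A/(s+2)$. Taking $A$ large enough to cover the first steps proves (\ref{P}).

Since $\sum_n(\E w_n(s))^2\le P_s$, the Cauchy--Schwarz inequality now improves (\ref{R}) to
\begin{equation}\label{R2}
\E R_r(s)\le\sigma_s^{-r-1/2}P_{s-1}^{1/2}\le Cs^{\gamma(r+1/2)-1/2}.
\end{equation}

Our second aim is \emph{self-averaging}. In what follows $T\ge2$ is an integer, $\sum_s$ runs over $T<s\le2T$, and $A\prec B$ means that $A\le C_\epsilon T^\epsilon B$ for every $\epsilon>0$. We put $\beta=\frac12-\gamma$ and $\beta'=\min(\beta,\frac14)$. The largest terms of $X_j$ are linear in the coherences $z_n=(\tilde\rho_s)_{n+1,n}$. Define $\Gamma_{nm}(s)=\E\,z_nz_m^*$ and
\[
Y_r(s)=\sum_{n\ne m}(n+1)^r(m+1)^r|\Gamma_{nm}(s)|,\qquad Z_r(s)=\sum_n(n+1)^{2r}\Gamma_{nn}(s).
\]
Then $\E|\sum_nB_nz_n|^2\le Y_r+Z_r$ whenever $|B_n|\le(n+1)^r$. We claim that for $r\ge1/2$
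\begin{equation}\label{YZ}
\sum_sY_r(s)\prec T^{2r+1-\beta},\qquad \sum_sZ_r(s)\prec T^{2r+1-\beta'}.
\end{equation}
By (\ref{apriori}) and $2|z_n|\le w_n+w_{n+1}$, the terms with an index above $N=T^{1+\epsilon}$ contribute less than any negative power of $T$. It is therefore enough to consider $n,m\le N$, and to prove the second bound for $r=1/2$.

For $Y_r$ we use two replicas driven by the same history. Let $P_s^{(2)}$ be the purity of $\E(\hat\rho_s\otimes\hat\rho_s)$. If $\hat\rho'_s$ is generated by an independent history, then
\[
P_s^{(2)}=\E(\Tr\hat\rho_s\hat\rho'_s)^2\le\E\,\Tr\hat\rho_s\hat\rho'_s=P_s .
\]
Equations (\ref{deph}) and (\ref{loss}) hold for the pair, with $e_n$ replaced by the total energy. The quantity $\Gamma_{nm}(s)$ is the element $\langle n+1,m|\E(\tilde\rho_s\otimes\tilde\rho_s)|n,m+1\rangle$, whose frequency is $\Delta_n-\Delta_m$. Since $1-|\kappa(y)|^2\ge cy^2|\kappa(y)|^2$ by (\ref{kappa}), we conclude from (\ref{gaps}) that
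\[
\sigma_s^2\sum_{n,m}(n-m)^2|\Gamma_{nm}(s)|^2\le C\big(P^{(2)}_{s-1}-P^{(2)}_s\big).
\]
Apply the Cauchy--Schwarz inequality in $n,m$ and then in $s$. The purity losses telescope, and (\ref{P}) gives
\[
\sum_s\ \sum_{n\ne m;\ n,m\le N}|\Gamma_{nm}(s)|\le C\sqrt N\,T^\gamma\sqrt{TP_T}\le C\sqrt N\,T^\gamma .
\]
This is the first bound in (\ref{YZ}).

The elements $\Gamma_{nn}$ have zero frequency and are not damped at all. They are small for another reason: the two replicas seldom occupy neighboring levels. We show this by a quantum version of Tanaka's occupation-time argument. Let $\varphi_s(x)=\sum_nw_n(s)e^{-ixn}$, $\hat V=e^{-ix\hat n/2}$ and $y=2\lambda\sin(x/2)$. The composition law of displacements gives
\[
\hat K^\dagger e^{-ix\hat n}\hat K=e^{-i\lambda^2\sin x}\,\hat Ve^{y(\hat a^\dagger-\hat a)}\hat V .
\]
Expanding the middle factor to the second order, we find
\begin{equation}\label{exp}
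e^{i\lambda^2\sin x}\varphi_s=\varphi_{s-1}+yI_1+\tfrac12y^2(I_2-I_0)+O\big(|y|^3\langle(\hat n+1)^3\rangle_{s-1}^{1/2}\big),
\end{equation}
where
\[
I_0=\sum_n(2n+1)w_n(s-1)e^{-ixn},\quad I_1=\Tr\tilde\rho_s\hat V(\hat a^\dagger-\hat a)\hat V,\quad I_2=\Tr\tilde\rho_s\hat V(\hat a^{\dagger2}+\hat a^2)\hat V .
\]
The remainder follows from the spectral theorem for $i(\hat a^\dagger-\hat a)$.

Take $0<|x|\le1/\ell$ with $\ell=T^{3/4}$, and let $\Phi_s(x)=\E|\varphi_s(x)|^2$. By (\ref{apriori}), the root-mean-square values of $I_1$, $I_0$, $I_2$ and the remainder are $O(T^{1/2})$, $O(T)$, $O(T)$ and $O(|y|^3T^{3/2})$. Since $\varphi_{s-1}$ does not depend on $\zeta_s$, Eqs.~(\ref{R}) and (\ref{R2}) give
\[
|\E\varphi_{s-1}^*I_1|\le CT^{-\beta},\qquad |\E\varphi_{s-1}^*I_2|\le CT^\gamma .
\]
Also $\E|I_1|^2\le4(Y_{1/2}+Z_{1/2})$. We average the squared modulus of (\ref{exp}) and divide by $y^2$. With $w_n=w_n(s-1)$, the result is
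\begin{multline}\label{Tan}
\E\sum_{n,m}(n+m+1)w_nw_m\cos[x(n-m)]\\
\le4Y_{1/2}(s)+4Z_{1/2}(s)+\frac{\Phi_{s-1}-\Phi_s}{y^2}+C\Big(\frac{T^{-\beta}}{|x|}+T^\gamma+|x|T^{3/2}\Big).
\end{multline}

Now sum over $s$ and integrate over $T^{-2}\le|x|\le1/\ell$ with the Fej\'er weight $\ell(1-\ell|x|)$. The telescoping term is at most $(1-\Phi_{2T})/y^2\le C\min(T^2,x^{-2})$, and its integral is $O(\ell T)=O(T^{7/4})$. The three error terms contribute $O(T^{7/4}\ln T)$. On the left we restore the interval $|x|<T^{-2}$ at a total cost $O(\ell)$.

The integration then replaces $\cos xk$ by $[\sin(k/2\ell)/(k/2\ell)]^2$. This kernel is nonnegative, equals one at $k=0$, and exceeds $0.9$ at $k=\pm1$. Keeping only $|n-m|\le1$, we bound the sum over $n,m$ from below by
\[
\sum_n(n+1)\big(w_n^2+w_{n+1}^2+3.6\,w_nw_{n+1}\big)\ge5\sum_n(n+1)|z_n|^2 .
\]
Thus the left-hand side contains $5Z_{1/2}$, against $4Z_{1/2}$ on the right, and
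\[
\sum_sZ_{1/2}(s)\le4\sum_sY_{1/2}(s)+CT^{7/4}\ln T .
\]
This completes the proof of (\ref{YZ}).

We can now return to the recursion (\ref{rec}). The terms of $X_j$ with $k+l=2j-1$ are controlled by (\ref{YZ}) with $r=j-\frac12$. The others have mean square $O(T^{2j-2})$ by (\ref{apriori}). Together with (\ref{R2}), this gives
\[
\sum_s\E X_j^2(s)\prec T^{2j-\beta'},\qquad \sum_s\E\big|\E_{s-1}X_j(s)\big|\le CT^{\gamma j+1/2}\le CT^{j-\beta}.
\]
The variables $X_j(s)-\E_{s-1}X_j(s)$ are martingale differences, so Doob's inequality yields
\[
\E\max_{T<t\le2T}\Big|\sum_{T<s\le t}X_j(s)\Big|\prec T^{j-\beta'/2}.
\]
Apply Markov's inequality and the Borel--Cantelli lemma along $T=2,4,8,\dots$. For any $\delta<\beta'/2$ we obtain $\sum_{s\le t}X_j(s)=O(t^{j-\delta})$ almost surely. Starting from $\mu_0=1$, induction in $j$ then reduces (\ref{rec}) to
\[
\mu_j(t)=j^2\lambda^2\sum_{s<t}\mu_{j-1}(s)+O(t^{j-\delta})=j!\,(\lambda^2t)^j+O(t^{j-\delta}).
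\]
This proves the first relation in (\ref{mom}). The exponential distribution is determined by its moments. Hence the distribution of $\hat n/(\lambda^2t)$ converges to it {\it in almost every single history}.

The Lorentzian follows from this. Put $\hat O_t=\hat U_t^\dagger e^{-ix\hat n/(\lambda^2t)}\hat U_t$, and apply the result just obtained to the countably many initial vectors $|n\rangle$, $(|n\rangle\pm|m\rangle)/\sqrt2$ and $(|n\rangle\pm i|m\rangle)/\sqrt2$. By polarization, almost surely,
\[
\langle n|\hat O_t|m\rangle\to\frac{\delta_{nm}}{1+ix}\qquad\text{for all }n,m,x .
\]
Since $\hat O_t$ is unitary, it converges weakly to $(1+ix)^{-1}$ times the identity. For any $\hat\rho_0=\sum_kr_k|\psi_k\rangle\langle\psi_k|$ with orthonormal $\psi_k$, dominated convergence gives
\[
F\Big(\frac{x}{\lambda^2t};t\Big)=\frac{\sum_{k,l}r_kr_l|\langle\psi_k|\hat O_t|\psi_l\rangle|^2}{\sum_kr_k^2}\to\frac1{1+x^2}.
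\]
According to (\ref{F}), the left-hand side is the characteristic function of $\pm m/(\lambda^2t)$, with $m$ distributed by ${\cal W}_m$ and a symmetric random sign. By L\'evy's theorem the convergence is locally uniform, and the distribution of $m/(\lambda^2t)$ tends to the unit exponential one. For a regular state the fourth moments of these distributions are almost surely bounded, by (\ref{Mn}) and the first relation in (\ref{mom}). The second moment therefore converges to $2$. This is the second relation in (\ref{mom}), and (C) is proved.

It remains to prove (D). For $\hbar=2\pi$ and $\omega_0=\pi$ we have $e^{-i\hat h}=\hat\Pi$, and the coherent state $|v\rangle=\hat D(i\lambda/2)|0\rangle$ is invariant under $\hat Ke^{-i\hat h}$. Consider the amplitude ${\cal A}_t=\langle v|\hat U_t\hat U_{s_0}^\dagger|v\rangle$ for $t\ge s_0$. Since $\zeta_s$ has zero mean, $|\kappa(y)-1|\le Cy^2$. Consequently
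\[
|\E({\cal A}_s-{\cal A}_{s-1})|\le\langle v|\,|\kappa(\sigma_s\hat h)-1|^2\,|v\rangle^{1/2}\le C\sigma_s^2\langle v|\hat h^4|v\rangle^{1/2}.
\]
For $\gamma>1/2$ these increments are summable. If $s_0$ is large, then $|\E{\cal A}_t|\ge1/2$ for all $t\ge s_0$.

Suppose that (\ref{Lor}) held almost surely for every initial Fock state. The limiting distribution of harmonics has no atom, so ${\cal W}_0(t)=\sum_nw_n^2(t)$ would tend to zero for each of these states. Then $\hat U_t\to0$ weakly and ${\cal A}_t\to0$ almost surely. As $|{\cal A}_t|\le1$, this would force $\E{\cal A}_t\to0$, a contradiction.

To summarize, we have determined how fast a kicked anharmonic oscillator can lose the memory of its initial state. The critical strength $\xi_c(t)=\sqrt2/{\cal M}(t)$ never shrinks faster than $t^{-2}$, and strictly periodic kicks can realize this rate. A timing jitter $s^{-\gamma}$ with $\gamma<1$ restores the linear bound on ${\cal M}(t)$ in every moment. For $\gamma<1/2$ the laws proposed in Refs.~\cite{SZ,SZBC} become asymptotically exact, with $\xi_c(t)\sim\hbar/(g_0^2t)$, in almost every history and without coarse graining. The limit does not depend on the unperturbed spectrum, on the amplitude of the jitter, or on whether the initial state is pure or mixed. For $\gamma>1/2$ the Lorentzian law can fail.

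These results concern long times at a fixed $\hbar$, and their constants are not uniform in the classical limit. They do not decide the borderline case $\gamma=1/2$, nor whether the range $\gamma<1$ in (B) is optimal. Whether the linear bound holds for strictly periodic kicks at typical values of $\hbar$ also remains open. By (A), any proof of it must distinguish those values from the resonant ones.

\end{document}
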